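\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assumption*}{Standing Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Embedding Leavitt path algebras into $L_{2,R}$]{A short proof that Leavitt path algebras\\ of countable graphs embed into $L_{2,R}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Brownlowe and S{\o}rensen that, over a unital commutative ring $R$, the Leavitt path algebra of a graph embeds into $L_{2,R}$ if and only if the graph is countable. A single formula defines the embedding for all countable graphs, and the proof of injectivity makes no reference to cycles.
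\end{abstract}

\maketitle

\section{Introduction}

Leavitt's algebras \cite{Leavitt} arose as examples of rings over which free modules of different finite ranks are isomorphic. The smallest of them, $L_{2,R}$, has the same defining relations as the Cuntz algebra $\mathcal O_2$ \cite{Cuntz}, and it is one of the Leavitt path algebras $L_R(E)$ attached to directed graphs in \cite{AA,AMP,Tomforde}. Kirchberg showed that $\mathcal O_2$ contains every separable exact $C^*$-algebra (see \cite{KP}). With this result as a model, Brownlowe and S{\o}rensen proved in \cite[Theorem~4.1]{BS} that $L_R(E)$ embeds into $L_{2,R}$ as a $*$-algebra whenever $E$ is countable, unitally if $E$ has finitely many vertices, and that for uncountable $E$ there is not even a module embedding.

Writing down a homomorphism $L_R(E)\to L_{2,R}$ is easy. The difficulty is that the obvious one identifies a cycle without an exit with its base vertex. In \cite{BS} each such cycle is corrected by a unitary of full spectrum. Injectivity is then deduced from a generalised Cuntz-Krieger Uniqueness Theorem, which is proved there by analysing the ideals that contain no nonzero multiple of a vertex.

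Two later approaches work under Condition (L), the requirement that every cycle has an exit. Nyland and Ortega \cite[Section~11]{NO} embed the groupoid of a countable graph with Condition (L), no sinks and no semi-tails into the Cuntz groupoid, and derive explicit embeddings of algebras from their construction. Bilich, Hazrat and Nam \cite[Theorem~2.5]{BHN} give a short proof for finite graphs with Condition (L) and coefficients in an algebra over a field, and indicate an extension to row-finite graphs. Their argument rests on Bergman's realisation theorem and the Cuntz-Krieger Uniqueness Theorem, and it does not address the involution.

In this paper we prove the full theorem while treating all edges alike. We define a homomorphism $\phi$ so that the image of a path $\alpha$, multiplied on the right by a word depending only on the range of $\alpha$, becomes a word in the two generators of $L_{2,R}$ from which $\alpha$ can be read off. The images of the paths are therefore linearly independent, and a short induction shows that this forces $\phi$ to be injective. No version of the Cuntz-Krieger Uniqueness Theorem is needed, and neither are corners, equivalence of projections or spectra. The only result used without proof is that $R^{n+1}$ does not embed into $R^n$, and it enters only for uncountable graphs.

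Several ingredients are borrowed. Labelling vertices and edges by binary words comes from \cite[Section~5]{BS} and is also used in \cite{NO}. The pair of isometries $a^2$ and $aba^*+bb^*$ is taken from \cite[Remark~4.5]{BS}. Lemma~\ref{lem:paths} and Proposition~\ref{prop:criterion} are known, and we reprove them so that the whole argument is on the page. Our contribution is the formula \eqref{eq:y} and its use, in \eqref{eq:word}, to turn paths into distinct words.

\section{Background}

\begin{assumption*}
The ring $R$ is commutative, with unit $1\neq0$, and every graph has at least one vertex.
\end{assumption*}

A graph $E$ has disjoint sets $E^0$ of vertices and $E^1$ of edges, with source and range maps $s,r\colon E^1\to E^0$. It is \emph{countable} if $E^0\cup E^1$ is countable. A vertex $v$ is a \emph{sink}, \emph{regular}, or an \emph{infinite emitter} according as $s^{-1}(v)$ is empty, finite and nonempty, or infinite. A \emph{path} is a finite or infinite sequence of edges $e_1e_2\cdots$ with $r(e_i)=s(e_{i+1})$, and vertices count as paths of length $0$. We write $E^*$ for the set of finite paths and $|\alpha|$ for the length of $\alpha$.

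\begin{definition}\label{def:LPA}
The \emph{Leavitt path algebra} $L_R(E)$ is the $R$-algebra with generators $v$, $e$, $e^*$, for $v\in E^0$ and $e\in E^1$, and relations
\begin{enumerate}
\item $vw=\delta_{v,w}v$ for $v,w\in E^0$;
\item $s(e)e=e=er(e)$ and $r(e)e^*=e^*=e^*s(e)$ for $e\in E^1$;
\item $e^*f=\delta_{e,f}r(e)$ for $e,f\in E^1$; and
\item $v=\sum_{s(e)=v}ee^*$ for regular $v$.
\end{enumerate}
\end{definition}

There is an $R$-linear involution on $L_R(E)$ that fixes the vertices and exchanges $e$ and $e^*$. By (1)--(3), the elements $\alpha\beta^*$ with $\alpha,\beta\in E^*$ and $r(\alpha)=r(\beta)$ span $L_R(E)$.

The algebra $L_{2,R}$ belongs to the graph with one vertex and two edges $a,b$, so
\[
a^*a=b^*b=aa^*+bb^*=1,\qquad a^*b=b^*a=0.
\]
We call the finite paths of this graph \emph{words}; the empty word is $1$. Every word $\mu$ satisfies $\mu^*\mu=1$, and $\mu^*\nu=0$ if neither of the words $\mu,\nu$ is a prefix of the other.

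The next fact is standard (see \cite[Proposition~4.9]{Tomforde}). The proof uses the familiar action on paths, as in \cite{Chen}, with a counter for length.

\begin{lemma}\label{lem:paths}
For every graph $E$, the finite paths are linearly independent in $L_R(E)$. In particular, the words are linearly independent in $L_{2,R}$.
\end{lemma}

\begin{proof}
Let $X$ consist of the infinite paths and the finite paths ending at a sink. On the free $R$-module with basis $X\times\mathbb Z$, let a vertex $v$ fix $(\xi,n)$ when $s(\xi)=v$, and put
\[
e(\xi,n)=(e\xi,n+1),\qquad e^*(e\xi,n+1)=(\xi,n)\qquad\text{when }s(\xi)=r(e).
\]
Each generator sends all other basis elements to $0$. These operators satisfy (1)--(4), so they define an action of $L_R(E)$.

Suppose that $\sum k_\alpha\alpha=0$ and fix $v\in E^0$. Following edges from $v$ for as long as possible gives $\xi\in X$ with $s(\xi)=v$. Acting on $(\xi,0)$ we get $\sum_{r(\alpha)=v}k_\alpha(\alpha\xi,|\alpha|)=0$. The pair $(\alpha\xi,|\alpha|)$ determines $\alpha$, so $k_\alpha=0$ whenever $r(\alpha)=v$.
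\end{proof}

\section{An injectivity criterion}

Injectivity of a homomorphism can be tested on the span of the paths. This is in substance \cite[Lemma~6.4]{Tomforde}, which is quoted in \cite{BS} as the first step towards the uniqueness theorem. For fields see also the proof of \cite[Proposition~3.1]{AMMS}, and \cite[Proposition~2.2]{Siles}.

\begin{proposition}\label{prop:criterion}
Let $E$ be a graph and $\phi\colon L_R(E)\to A$ a homomorphism of $R$-algebras. If the family $(\phi(\alpha))_{\alpha\in E^*}$ is linearly independent, then $\phi$ is injective.
\end{proposition}

\begin{proof}
Let $M_n$ be the span of the $\alpha\beta^*$ with $|\beta|\le n$. We show by induction that $M_n\cap\ker\phi=0$. For $n=0$ this follows from the hypothesis.

Let $n\ge1$ and $x\in M_n\cap\ker\phi$. Since $x$ is a finite sum of the elements $xv\in M_n\cap\ker\phi$, we may assume that $x=xv$ for some vertex $v$. For every edge $e$ we have $xe\in M_{n-1}\cap\ker\phi$, and so $xe=0$.

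If $v$ is a sink, then $x=xv\in M_0$, so $x=0$. If $v$ is regular, then $x=\sum_{s(e)=v}xee^*=0$. If $v$ is an infinite emitter, write
\[
x=z+\sum_{e\in F}x_ee^*,
\]
where $z$ is a linear combination of paths with range $v$, the set $F\subseteq s^{-1}(v)$ is finite, and $x_e\in L_R(E)$. Choose $f\in s^{-1}(v)\setminus F$. Then $zf=xf=0$, so $z=0$ by Lemma~\ref{lem:paths}. Hence $x=x\sum_{e\in F}ee^*=0$.
\end{proof}

\section{Embedding $L_R(E)$ into $L_{2,R}$}

We can now turn to the theorem of Brownlowe and S{\o}rensen.

\begin{theorem}\label{thm:main}
Let $E$ be a graph. For countable $E$ there is an injective $*$-algebra homomorphism $L_R(E)\to L_{2,R}$, which is unital when $E^0$ is finite. For uncountable $E$ there is no injective $R$-module homomorphism $L_R(E)\to L_{2,R}$.
\end{theorem}

We first label the graph by words. Given a nonempty countable set $I$, let $(c_i)_{i\in I}$ list, without repetition, the words
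\[
b,\ ab,\ \dots,\ a^{m-1}b,\ a^m\quad\text{if }|I|=m+1,
\qquad\quad
b,\ ab,\ a^2b,\ \dots\quad\text{if $I$ is infinite}.
\]
In particular a singleton is labelled by the empty word. No word in either list is a prefix of another, and $a^kb(a^kb)^*=a^k(a^k)^*-a^{k+1}(a^{k+1})^*$. Therefore
\begin{equation}\label{eq:code}
c_i^*c_j=\delta_{i,j}1,\qquad\text{and}\qquad\sum_{i\in I}c_ic_i^*=1\ \text{ if $I$ is finite}.
\end{equation}
For a countable graph $E$ we apply this to $I=E^0$, and separately to each nonempty set $I=s^{-1}(v)$. This gives a word $c_v$ for each vertex and a word $c_e$ for each edge. Put $d=aba^*+bb^*$ and
\begin{equation}\label{eq:y}
y_e=a^2c_ea^*+dc_eb^*\qquad(e\in E^1).
\end{equation}

\begin{lemma}\label{lem:y}
The elements $y_e$ satisfy
\begin{enumerate}
\item[(i)] $y_e^*y_f=\delta_{e,f}1$ whenever $s(e)=s(f)$;
\item[(ii)] $\sum_{s(e)=v}y_ey_e^*=1$ for every regular vertex $v$; and
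\item[(iii)] $y_ea=a(ac_e)$ for every edge $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $d^*d=aa^*+bb^*=1$, $(a^2)^*d=0$ and $dd^*=ab(ab)^*+bb^*=1-a^2(a^2)^*$. Thus
\[
y_e^*y_f=ac_e^*c_fa^*+bc_e^*c_fb^*,\qquad
y_ey_e^*=a^2c_ec_e^*(a^2)^*+dc_ec_e^*d^*,
\]
and (i) and (ii) follow from \eqref{eq:code}. Part (iii) holds because $a^*a=1$ and $b^*a=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E$ be countable, and set
\[
\phi(v)=c_vc_v^*,\qquad \phi(e)=c_{s(e)}\,y_e\,c_{r(e)}^*,\qquad \phi(e^*)=\phi(e)^*.
\]
Since $c_v^*c_w=\delta_{v,w}1$, these elements satisfy relations (1) and (2) of Definition~\ref{def:LPA}, and also (3) when $s(e)\neq s(f)$. The remaining case of (3) follows from Lemma~\ref{lem:y}(i), and (4) from Lemma~\ref{lem:y}(ii). So $\phi$ extends to a $*$-homomorphism $L_R(E)\to L_{2,R}$. If $E^0$ is finite, then $\phi(1)=\sum_vc_vc_v^*=1$.

For a path $\alpha=e_1\cdots e_n$ of length $n\geq0$ we have $\phi(\alpha)=c_{s(\alpha)}y_{e_1}\cdots y_{e_n}c_{r(\alpha)}^*$. Applying Lemma~\ref{lem:y}(iii) $n$ times gives
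\begin{equation}\label{eq:word}
\phi(\alpha)\,c_{r(\alpha)}a=c_{s(\alpha)}\,a\,(ac_{e_1})\cdots(ac_{e_n}).
\end{equation}
Call the word on the right $w_\alpha$. It determines $\alpha$, as one sees by reading from the left. Indeed, $s(\alpha)$ is the only vertex $v$ for which $c_va$ is a prefix of $w_\alpha$. Delete this prefix. If nothing remains, then $n=0$, because each $ac_e$ is nonempty. Otherwise $e_1$ is the only edge $e$ leaving $s(\alpha)$ for which $ac_e$ is a prefix of what remains. Delete $ac_{e_1}$ and continue in the same way from $r(e_1)$.

Now suppose that $\sum k_\alpha\phi(\alpha)=0$. Multiplying on the right by $c_va$ gives
\[
\sum_{r(\alpha)=v}k_\alpha w_\alpha=0
\]
for each vertex $v$. The words $w_\alpha$ are distinct, so every $k_\alpha$ is zero by Lemma~\ref{lem:paths}. By Proposition~\ref{prop:criterion}, $\phi$ is injective.

Finally, let $E$ be uncountable. By Lemma~\ref{lem:paths}, a module embedding would carry $E^0\cup E^1$ to an uncountable linearly independent subset of $L_{2,R}$. But $L_{2,R}$ is spanned by a sequence $z_1,z_2,\dots$, so for some $n$ the submodule $N=Rz_1+\dots+Rz_n$ would contain infinitely many members of this subset. Lifting $n+1$ of them along a surjection $R^n\to N$ gives an injective linear map $R^{n+1}\to R^n$. No such map exists over a nonzero commutative ring \cite[Corollary~1.38]{Lam}.
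\end{proof}

\begin{remark}\label{rem:origin}
The formula \eqref{eq:y} factors as $y_e=u\,\theta(c_e)$. Here $u=a^2a^*+db^*$ is the unitary of \cite[Proposition~4.4]{BS}, and $\theta(x)=axa^*+bxb^*$ is the canonical endomorphism familiar from the Cuntz algebra. The identity $\theta(x)a=ax$ keeps the letter $a$ at the front of the word, so that $ua=a^2$ can be used at every edge of a path. Each edge then leaves at least one letter in $w_\alpha$, even when its label $c_e$ is empty. This is why cycles without exits need no separate treatment.
\end{remark}

\section{Concrete embeddings}

We illustrate the formula on two graphs that fail Condition (L). Observe that $y_e=u$ whenever $e$ is the only edge leaving its source.

\begin{example}[A cycle of length two]
Let $e$ go from $v_1$ to $v_2$ and $f$ from $v_2$ to $v_1$. With $c_{v_1}=b$ and $c_{v_2}=a$ the embedding is
\[
\phi(v_1)=bb^*,\qquad \phi(v_2)=aa^*,\qquad \phi(e)=bua^*,\qquad \phi(f)=aub^*.
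\]
The paths of length $n$ starting at $v_1$ and $v_2$ have the words $ba^{n+1}$ and $a^{n+2}$ respectively. If $u$ were omitted, $ef-v_1$ would lie in the kernel.
\end{example}

\begin{example}[An infinite emitter feeding a loop]
Let $f_0,f_1,\dots$ go from $v_1$ to $v_2$, and let $e$ be a loop at $v_2$. With the vertices labelled as before and $c_{f_k}=a^kb$, we obtain the unital embedding with
\[
\phi(e)=aua^*,\qquad \phi(f_k)=b\,(a^{k+2}ba^*+da^kbb^*)\,a^*.
\]
The paths $v_1$, $e^n$ and $f_ke^n$, for $k,n\ge0$, have the words $ba$, $a^{n+2}$ and $ba^{k+2}ba^n$.
\end{example}

\end{document}
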